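\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\textup{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Torsion units in group rings and a count on the Brauer tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group with a Sylow $p$-subgroup of order $p$ and let $q \neq p$ be a prime. We give a short proof that $\ZZ G$ has a normalized unit of order $pq$ only if $G$ has an element of that order. This is due to B\"achle and Margolis when the principal $p$-block has a line with $p$ vertices as its Brauer tree, and to Caicedo and Margolis in general. An elementary inequality for Jordan blocks, summed over the tree, takes the place of their Young tableaux combinatorics. The Prime Graph Question for alternating and symmetric groups follows.
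\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\V(\ZZ G)$ be the group of normalized units of its integral group ring, that is, the units of augmentation $1$. This group contains $G$ and is usually infinite, yet its torsion elements tend to resemble the elements of $G$. They need not be rationally conjugate to group elements \cite{EM18}. The \emph{Spectrum Problem} asks whether at least their orders all occur in $G$, which Hertweck showed to be true for solvable groups \cite{HerOrders}.

The first orders to consider are products of two primes. They are recorded in the \emph{prime graph} $\Gamma(A)$ of a group $A$, which has a vertex for each prime order of an element of $A$, and an edge between $p$ and $q$ when some element has order $pq$. By work of Higman \cite{Hig}, passing from $G$ to $\V(\ZZ G)$ creates no new vertices. Kimmerle \cite{Kim} asked whether it can create edges.

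\medskip
\noindent\textbf{Prime Graph Question:} Is $\Gamma(\V(\ZZ G))$ equal to $\Gamma(G)$ for every finite group $G$?
\medskip

Kimmerle and Konovalov reduced the question to almost simple groups \cite[Theorem~2.1]{KK}. For those of alternating type it was settled by B\"achle and Margolis.

\begin{theorem}[{\cite[Theorem~1.1]{BM19}}]\label{th:alt}
If $G$ is almost simple and its socle is an alternating group, then $\Gamma(\V(\ZZ G)) = \Gamma(G)$.
\end{theorem}

They derived this from their main result \cite[Theorem~1.2]{BM19}. That result is the following theorem under three further hypotheses: $p$ is odd, the elements of order $p$ are all conjugate, and the principal $p$-block has a line as its Brauer tree. Caicedo and Margolis later removed these hypotheses \cite[Theorem~1.1]{CM}.

\begin{theorem}\label{th:main}
Let $p$ and $q$ be different primes and let $G$ be a finite group whose Sylow $p$-subgroups have order $p$. Then $\V(\ZZ G)$ has an element of order $pq$ if and only if $G$ has one.
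\end{theorem}

The purpose of this note is to give a short proof of Theorem~\ref{th:main}. Call $g \in G$ \emph{$p$-singular} if $p$ divides its order and \emph{$p$-regular} otherwise. For an element $a = \sum_g a_g g$ of a group ring of $G$ put
\[ \sigma(a) = \sum_{g\ p\text{-singular}} a_g. \]
A standard congruence reduces Theorem~\ref{th:main} to the following identity.

\begin{theorem}\label{th:sigma}
Let $G$ be a finite group whose Sylow $p$-subgroups have order $p$. If $u \in \V(\ZZ G)$ has order $pm$ with $p \nmid m$, then $\sigma(u) = 1$.
\end{theorem}

Our proof belongs to the lattice method, which B\"achle and Margolis \cite{BM17} developed from an argument of Hertweck \cite{HerA6}. In this method one compares the Jordan blocks of a unit on the reductions modulo $p$ of lattices which share composition factors. The idea of doing so along a Brauer tree, in order to bound an alternating sum of eigenvalue multiplicities, comes from \cite{BM4, Mar}. The use of the sum of the exceptional characters over an unramified ring comes from \cite{CM}. Eisele and Margolis \cite{EM22} have since extended the method to ramified rings.

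The proof in \cite{BM19} imports its central inequality from \cite[Theorem~1.2]{Mar}. There it is obtained from the classification of lattices for a group of order $p$, the description of module extensions by Littlewood--Richardson coefficients, and a series of lemmas on skew tableaux. The inequality is then evaluated with the Luthar--Passi formula \cite{LP} and combined with a theorem of Brauer on character values in the principal block, and the case $(p,q)=(3,2)$ is quoted from \cite{BM4}. The proof in \cite{CM} develops the tableau combinatorics further.

We use none of these tools. We count Jordan blocks as numbers of generators of a module, which gives the required inequalities in a few lines. We then give each edge of the tree a weight, simply a number of vertices, so that the inequalities can be added in one step, whatever the shape of the tree. Finally, the bounds for the different eigenspaces of the $p'$-part of $u$ add up to a known equality. Hence all of them are equalities, and no further estimate is needed. Apart from textbook representation theory, the proof of Theorem~\ref{th:main} quotes only Proposition~\ref{prop:pa} and Theorem~\ref{th:brauer} below, both of which are classical and are also used in the earlier proofs.

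\section{Preliminaries}

Throughout, $G$ is a finite group and $p$ is a prime. The \emph{partial augmentation} $\varepsilon_g(a)$ of $a \in \ZZ G$ at $g \in G$ is the sum of the coefficients of $a$ at the conjugates of $g$.

\begin{proposition}\label{prop:pa}
Let $u \in \V(\ZZ G)$ have finite order $n>1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varepsilon_1(u) = 0$ \textup{(Berman--Higman, \cite[Proposition~1.5.1]{JdR})}.
\item If $\varepsilon_g(u) \neq 0$, then every prime dividing the order of $g$ divides $n$ \textup{\cite[Theorem~2.7]{MRSW}}.
\end{enumerate}
\end{proposition}

Let $K$ be a finite unramified extension of $\QQ_p$ and $R$ its ring of integers. Put $k = R/pR$ and write $\overline{L} = L/pL$ for an $R$-lattice $L$. We take $K$ large enough to contain all roots of unity of order prime to $p$ that will occur. In particular $k$ is a splitting field for $G$. Characters take values in an algebraic closure of $K$ and are extended linearly to $KG$.

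We need Brauer's description of the principal block in defect $1$; see \cite{Bra}, \cite[Chapter~VII, \S2]{Feit} or \cite[Chapter~11]{Nav}.

\begin{theorem}[Brauer]\label{th:brauer}
Suppose that the Sylow $p$-subgroups of $G$ have order $p$. There are a divisor $t$ of $p-1$ and a tree with $(p-1)/t$ edges, one of whose vertices is called exceptional, as follows. The edges are labeled by the simple $kG$-modules in the principal block. Each vertex $v$ is labeled by an ordinary character $\chi_v$, and the trivial character labels a non-exceptional vertex. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item On $p$-regular elements, $\chi_v$ is the sum of the Brauer characters of the edges at $v$, multiplied by $t$ if $v$ is exceptional.
\item If $v$ and $w$ are adjacent, then $\chi_v + \chi_w$ is the character of a projective $RG$-lattice. In particular it vanishes on $p$-singular elements.
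\end{enumerate}
\end{theorem}

Here the exceptional vertex carries the sum of the $t$ exceptional characters. If $t = 1$, any vertex other than that of the trivial character may be called exceptional.

Now let $F = k[x]/(x^p)$. For a finitely generated $F$-module $M$ and an integer $a \geq 0$ put
\[ \beta_a(M) = \text{the number of Jordan blocks of $x$ on $M$ of size greater than $a$}. \]
Equivalently, $\beta_a(M)$ is the least number of generators of the module $x^aM$. Part (a) of the next lemma is one of the Weyl-type inequalities for invariant factors, cf.\ \cite{Tho}, and part (b) is its image under the Heller operator.

\begin{lemma}\label{lem:jordan}
Let $M$ be an $F$-module having a filtration with factors $M_1, \dots, M_r$. Let $a_1, \dots, a_r$ be non-negative integers with sum $a \leq p-1$. Then
\[ \textup{(a)}\quad \beta_a(M) \leq \sum_{i=1}^r \beta_{a_i}(M_i), \qquad\qquad
   \textup{(b)}\quad \beta_{p-1-a}(M) \geq \sum_{i=1}^r \beta_{p-1-a_i}(M_i). \]
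\end{lemma}

\begin{proof}
(a) By induction we may assume that $r = 2$, $M_1 \subseteq M$ and $M_2 = M/M_1$. Lifting generators of $x^{a_2}M_2$ gives a submodule $A \subseteq M$, generated by $\beta_{a_2}(M_2)$ elements, with $x^{a_2}M \subseteq A + M_1$. Hence $x^aM \subseteq A + x^{a_1}M_1$. The latter module is generated by $\beta_{a_1}(M_1) + \beta_{a_2}(M_2)$ elements. So is each of its submodules, because $k[x]$ is a principal ideal domain.

(b) Let $\Omega M$ be the kernel of the multiplication map $F \otimes_k M \to M$, where $F$ acts on the left factor. By the snake lemma $\Omega$ is an exact functor. If $M$ is a single Jordan block of size $j$, then $F \otimes_k M \cong F^j$, so $\Omega M$ consists of $j-1$ blocks of size $p$ and one of size $p-j$. For $0 \leq b \leq p-1$ exactly one of $p-j > b$ and $j > p-1-b$ holds. Therefore
\[ \beta_b(\Omega M) = \dim M - \beta_{p-1-b}(M), \]
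first for a single block and then for every $M$. Now apply (a) to $\Omega M$, which has a filtration with factors $\Omega M_i$.
\end{proof}

The second lemma relates Jordan blocks to eigenvalues. Fix a primitive $p$-th root of unity $\zeta$.

\begin{lemma}\label{lem:lattice}
Let $c$ be an automorphism of an $R$-lattice $L$ with $c^p = 1$, and let $\mu$ be the multiplicity of $\zeta$ as an eigenvalue of $c$. View $\overline{L}$ as an $F$-module via $x = c-1$. Then $c$ has trace $\dim \overline{L} - p\mu$ on $L$, and
\[ \beta_1(\overline{L}) \leq \mu \leq \beta_{p-2}(\overline{L}). \]
\end{lemma}

\begin{proof}
As $K$ is unramified, $R[X]/(1 + X + \dots + X^{p-1}) \cong R[\zeta]$ is a discrete valuation ring. The lattice $N = (c-1)L$ is a torsion-free module over this ring, hence free. Each primitive $p$-th root of unity occurs as an eigenvalue of $c$ with multiplicity equal to the rank of $N$ over $R[\zeta]$. So this rank is $\mu$, and the trace of $c$ is $(\dim\overline{L} - (p-1)\mu) - \mu$. Moreover $\overline{N}$ consists of $\mu$ Jordan blocks of size $p-1$. The two inequalities now follow from the surjections $\overline{L} \to \overline{N} \to x\overline{L}$.
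\end{proof}

\section{Principal Blocks of Defect One}

In this section the Sylow $p$-subgroups of $G$ have order $p$. We first restate Theorem~\ref{th:brauer} so that the exceptional vertex plays no special role. This is done by the familiar device of unfolding the tree, cf.\ \cite{FeitTrees}. Under the hypotheses of \cite[Theorem~1.2]{BM19} we have $t=1$, and $T$ below is the Brauer tree itself.

\begin{lemma}\label{lem:tree}
There is a tree $T$ with $p$ vertices, with a simple $kG$-module $S_f$ for each edge $f$ and an $RG$-lattice $L_v$ with character $\chi_v$ for each vertex $v$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The composition factors of $\overline{L_v}$ are the modules $S_f$, one for each edge $f$ at $v$.
\item There is a leaf $o$ such that $L_o$ is the trivial lattice $R$.
\item Put $\delta_v = 1$ or $-1$ according as the distance from $o$ to $v$ is even or odd. Then
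\[ \sum_v \delta_v \chi_v(a) = p\,\sigma(a) \qquad \text{for all } a \in KG. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Form $T$ by gluing $t$ copies of the Brauer tree at the exceptional vertex, keeping all labels. It has $p-1$ edges, and so $p$ vertices. By Theorem~\ref{th:brauer}(a), on $p$-regular elements every $\chi_v$ is the sum of the Brauer characters of the edges of $T$ at $v$. Let $o$ be a vertex labeled by the trivial character. It is a leaf, since $\chi_o(1) = 1$.

We claim that each $\chi_v$ is afforded by a $KG$-module and takes the value $\delta_v$ on all $p$-singular elements. This is true for $v = o$. By Theorem~\ref{th:brauer}(b) and Maschke's theorem it passes from any vertex to its neighbors, so it is true for all $v$. Choosing lattices $L_v$ in these modules gives (a) and (b).

It suffices to check (c) for $a \in G$. If $a$ is $p$-singular, each of the $p$ summands is $1$. If $a$ is $p$-regular, the Brauer character of each edge occurs once with each sign, so the sum is $0$.
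\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sigma}]
Write $u = cd$, where $c$ and $d$ are powers of $u$ of orders $p$ and $m$. For an $m$-th root of unity $\xi \in R$ let
\[ e_\xi = \frac{1}{m}\sum_{i=0}^{m-1} \xi^{-i}d^i \in RG. \]
These idempotents commute with $c$, and we have $1 = \sum_\xi e_\xi$ and $d = \sum_\xi \xi e_\xi$. As $d$ is normalized, the augmentation $\omega_\xi$ of $e_\xi$ is $1$ for $\xi = 1$ and $0$ otherwise. We will show that $\sigma(ce_\xi) = \omega_\xi$ for every $\xi$.

\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=4pt]
\item \emph{An alternating sum.} Fix $\xi$ and view $M_v = e_\xi\overline{L_v}$ and $E_f = e_\xi S_f$ as $F$-modules via $x = c-1$. Applying $e_\xi$ to a composition series of $\overline{L_v}$ gives a filtration of $M_v$ whose factors are the $E_f$ with $f \ni v$. The two ends of an edge have opposite signs, so $\sum_v \delta_v \dim M_v = 0$.

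Let $\mu_v$ be the multiplicity of $\zeta$ as an eigenvalue of $c$ on the lattice $e_\xi L_v$, whose reduction is $M_v$. By Lemma~\ref{lem:lattice} we have $\chi_v(ce_\xi) = \dim M_v - p\mu_v$. Hence Lemma~\ref{lem:tree}(c) gives
\begin{equation}\label{eq:alt}
\sigma(ce_\xi) = \sum_{\delta_v = -1} \mu_v - \sum_{\delta_v = 1} \mu_v.
\end{equation}
In particular $\sigma(ce_\xi)$ is a rational integer.

\item \emph{The count on the tree.} For a vertex $v \neq o$ and an edge $f$ at $v$, let $n(v,f)$ be the number of vertices other than $o$ which $f$ separates from $v$. Since $T$ has $p-1$ vertices other than $o$,
\[ \sum_{f \ni v} n(v,f) = p-2, \qquad\text{and}\qquad n(v,f) + n(w,f) = p-1 \quad\text{if $f$ joins $v,w \neq o$}. \]
Give each edge $f$ the weight $a_f = n(v,f)$, where $v$ is the end of $f$ with $\delta_v = -1$. Lemma~\ref{lem:lattice} and the two parts of Lemma~\ref{lem:jordan}, with $a = p-2$, yield
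\begin{align*}
\mu_v &\leq \beta_{p-2}(M_v) \leq \sum_{f \ni v} \beta_{a_f}(E_f) && \text{if } \delta_v = -1, \\
\mu_v &\geq \beta_1(M_v) \geq \sum_{f \ni v} \beta_{p-1-n(v,f)}(E_f) = \sum_{f \ni v} \beta_{a_f}(E_f) && \text{if } \delta_v = 1,\ v \neq o.
\end{align*}
At the remaining vertex $o$ we have $\mu_o = 0$. The edge $f$ at $o$ has weight $0$ and carries the trivial module, so $\beta_{a_f}(E_f) = \omega_\xi$. Every edge has exactly one end of each sign, and adding up we obtain
\begin{equation}\label{eq:count}
\sum_{\delta_v = -1} \mu_v \ \leq\ \sum_f \beta_{a_f}(E_f) \ \leq\ \omega_\xi + \sum_{\delta_v = 1} \mu_v.
\end{equation}
By \eqref{eq:alt} this means that $\sigma(ce_\xi) \leq \omega_\xi$.

\item \emph{Equality.} The normalized unit $c$ has order $p$, so $\sigma(c) = 1$ by Proposition~\ref{prop:pa}. Thus
\[ \sum_\xi \sigma(ce_\xi) = \sigma(c) = 1 = \sum_\xi \omega_\xi, \]
and all the inequalities $\sigma(ce_\xi) \leq \omega_\xi$ are equalities.
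\end{enumerate}

It follows that $\sigma(u) = \sum_\xi \xi\,\sigma(ce_\xi) = \sum_\xi \xi\,\omega_\xi = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
One implication holds because $G \leq \V(\ZZ G)$. For the other, suppose that $u = \sum_g u_g g \in \V(\ZZ G)$ has order $pq$ and that no element of $G$ has this order. A $p$-singular element $g$ with $\varepsilon_g(u) \neq 0$ then has order $p$, by Proposition~\ref{prop:pa}(b). Since also $\varepsilon_1(u) = 0$, we get $\sigma(u) = \sum_{g^p = 1} u_g$.

We now use the usual congruence for $p$-th powers. Cyclic rotation permutes the tuples $(g_1, \dots, g_p)$ with product $1$, and the non-constant ones fall into orbits of length $p$. As $u^p \neq 1$, Proposition~\ref{prop:pa}(a) gives
\[ 0 = \varepsilon_1(u^p) = \sum_{g_1 \cdots g_p = 1} u_{g_1} \cdots u_{g_p} \equiv \sum_{g^p = 1} (u_g)^p \equiv \sigma(u) \pmod p. \]
This contradicts Theorem~\ref{th:sigma}.
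\end{proof}

\begin{remark}
If the Brauer tree is a line with $p$ vertices, the weights, read from $o$, are
\[ 0,\ p-2,\ 2,\ p-4,\ \dots,\ p-3,\ 1. \]
The comparison of the outer terms of \eqref{eq:count} is then precisely the inequality that \cite{BM19} takes from \cite[Theorem~1.2]{Mar}.
\end{remark}

\section{Applications}

Since Theorem~\ref{th:main} makes no assumption on the Brauer tree, the applications in \cite{BM19} can be read off from the orders of the groups and of their elements. Units of order $6$ for the socle $A_6$ are outside the scope of Theorem~\ref{th:main}. As in \cite{BM19}, we take this one case from earlier work.

\begin{proof}[Proof of Theorem~\ref{th:alt}]
Let $G$ have socle $A_n$, where $n \geq 5$, and let $q < p$ be primes dividing $|G|$. The index of $A_n$ in $G$ divides $4$, so $p \leq n$. If $n < 2p$, the Sylow $p$-subgroups of $G$ have order $p$ and Theorem~\ref{th:main} applies.

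Let $n \geq 2p$. If $q$ is odd, $A_n$ contains the product of a $p$-cycle and a disjoint $q$-cycle. If $q = 2$ and $n \geq p+4$, it contains the product of a $p$-cycle and two transpositions, all disjoint. In both cases $G$ has an element of order $pq$.

This leaves $(n,p,q) = (6,3,2)$. Then either $G$ contains $S_6$, and so an element of order $6$, or $G$ is a subgroup of $\PGL(2,9)$ or $M_{10}$. The integral group rings of the last two groups have no normalized units of order $6$ by \cite[Theorem~2]{BM17}.
\end{proof}

\begin{remark}
The result of \cite{BM19} on sporadic groups follows in the same way. By \cite{ATLAS}, both $Fi_{22}$ and $HN$ contain elements of order $30$, and the orders of $\Aut(Fi_{22})$ and $\Aut(HN)$ are not divisible by the square of any prime greater than $5$. Hence Theorem~\ref{th:main} answers the Prime Graph Question positively for all almost simple groups with one of these two socles.
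\end{remark}

\end{document}
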